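\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Central Trajectories, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A central trajectory summarizes $n$ moving entities by following one of them
at a time, making only short jumps, and staying as close as it can to the
farthest entity. For trajectories with $\tau$ edges each, van Kreveld,
L\"offler, and Staals proved that its worst-case complexity is
$\Theta(\tau n^2)$ in $\R^1$ and $O(\tau n^{5/2})$ in $\R^d$, and that it can be
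computed in $O(\tau n^2\log n)$ and $O(\tau n^3)$ time, respectively. We give a
short proof of all these bounds. In $\R^1$, the best entity of a connected set
is always one of three candidates. In $\R^d$, one inequality bounds the
complexity and also shows that the naive algorithm is fast enough. As an
extension, we improve the complexity bound in $\R^d$ to
$\tau n^2 2^{O(\sqrt{\log n})}$.
\end{abstract}

\section{Introduction}

A \emph{trajectory} records the position of a moving entity over time. A cluster
of similar trajectories is easier to store and to draw once it is replaced by a
single representative. An average may pass through places where no entity has
been, and a single input trajectory may be typical for only part of the time.

\paragraph{Central trajectories.}
Van Kreveld, L\"offler, and Staals~\cite{KLS} therefore assemble the
representative from pieces of the input, joined by jumps of length at most
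$\eps$. They bound the complexity of the most central such curve and show how to
compute it. Our purpose is to prove their results with less machinery.

\paragraph{Related work.}
Buchin et al.~\cite{median} build representatives from input pieces when time is
ignored, and Agarwal et al.~\cite{middle} track the median of moving points.
Melssen~\cite{melssen} studies the complexity of central trajectories
experimentally. We know of no proof of the bounds of~\cite{KLS} other than the
original one. Our comparisons refer to its arXiv version.

We keep four ideas from~\cite{KLS}: the reduction to a shortest path in the Reeb
graph of Buchin et al.~\cite{grouping}, the ideal trajectory in $\R^1$, the
zigzag behind the lower bound, and the fact that a long lower envelope forces
quadratically many crossings. We maintain connected components as
Parsa~\cite{parsa} and Buchin et al.~\cite{grouping} do.
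Lemma~\ref{lem:envelope} is the classical Davenport--Schinzel bound of order
two~\cite{SA}. Everything we need from these sources is proved below.

\paragraph{Problem description.}
Let $\X$ be a set of $n$ entities in $\R^d$, with $d$ constant, and let
$\eps\ge 0$. There are times $t_0<\dots<t_\tau$ such that the position
$\sigma(t)$ of every entity $\sigma$ is linear during each \emph{step}
$[t_i,t_{i+1}]$. Write
\[
  D_\sigma(t)=\max_{\psi\in\X}\|\sigma(t)-\psi(t)\| ,
\]
and let $G(t)$ be the graph on $\X$ that joins entities whose distance at time
$t$ is at most $\eps$. A \emph{trajectoid} $\T$ follows one entity $\T(t)$ at a
time and changes entity finitely often. It may change from $\sigma$ to $\psi$ at
time $t$ only if they lie in the same component of $G(t)$. A \emph{central
trajectory} is a trajectoid of minimum cost
$\int_{t_0}^{t_\tau}D_{\T(t)}(t)\dd t$. Its \emph{complexity} is the number of
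maximal intervals during which it follows a single input edge.

Two functions $D_\sigma$ can agree on an interval, so the optimum need not be
unique. Our upper bounds concern the central trajectory that we construct, and
our lower bound holds for all of them. We do not assume general position. We use
a real RAM that can integrate the square root of a quadratic in constant time,
as is implicit in~\cite{KLS}. Space means working space.

\paragraph{Outline and results.}
Section~\ref{sec:one} treats $\R^1$, where the worst-case complexity is
$\Theta(\tau n^2)$ and the running time is $O(\tau n^2\log n)$. The proof
in~\cite{KLS} uses the zone theorem and a charging scheme, and traces envelopes
through an arrangement. Observation~\ref{obs:three} replaces all three.

Section~\ref{sec:d} treats $\R^d$, where the complexity is $O(\tau n^{5/2})$ and
the running time is $O(\tau n^3)$. In~\cite{KLS}, computing all envelopes from
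scratch is estimated at $O(\tau n^3\log n)$ time. To remove the logarithm, the
authors build an arrangement of hyperbolic arcs by a randomized algorithm, trace
the envelopes through it, and then batch this work to save space. We show that
the inequality behind the complexity bound already removes the logarithm from
the naive algorithm. Both of our algorithms are deterministic and use
$O(\tau n^2)$ space.

These two sections form the complete proof. Section~\ref{sec:ext} adds a
stronger complexity bound, obtained by a different argument.

\section{Entities moving in $\R^1$}\label{sec:one}

We begin with two lemmas that serve in every dimension. Pieces of an envelope
have positive length, and ties between identical functions are broken by a fixed
order.

\begin{lemma}\label{lem:envelope}
If $k$ polynomials of degree at most two appear on a lower or upper envelope
over an interval, then the envelope has at most $2k-1$ pieces there.
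\end{lemma}

\begin{proof}
By symmetry, consider a lower envelope. Insert the $k$ polynomials in order of
non-decreasing coefficient of $t^2$. When $g$ is inserted after the polynomials
$f$, the function $g-\min_f f=\max_f\,(g-f)$ is convex. So $g$ lies below the old
envelope on a single interval, and it adds at most two pieces.
\end{proof}

A left-to-right scan merges two such envelopes in time linear in their sizes.
Merging as in mergesort thus gives the envelope of $n$ quadratics in
$O(n\log n)$ time.

The distance between two entities is convex during a step, so each edge of $G$
is present during at most $\tau$ closed intervals. Starting and ending with no
edges, we can therefore describe $G$ by $O(\tau n^2)$ \emph{updates}, each of
which inserts or deletes one edge. We sort them step by step in
$O(\tau n^2\log n)$ time. At equal times $s$ we put insertions before deletions,
so the graph first grows to $G(s)$ and then shrinks.

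An update merges two components, splits one, or leaves them all unchanged. A
\emph{strand} is a component together with its lifetime, which may have length
zero. There are $n$ initial strands, and each update creates at most two more. A
\emph{chain} is a sequence of strands, from an initial to a final one, in which
each arises from the previous one by a merge or a split. (Strands and chains
correspond to edges and paths of the Reeb graph.) A \emph{leader} of a strand at
time $t$ is a member $\sigma$ with smallest $D_\sigma(t)$. The \emph{weight} of
the strand is the integral of this smallest value over its lifetime.

\begin{lemma}\label{lem:chain}
Following the leaders along a chain of minimum total weight gives a central
trajectory.
\end{lemma}

\begin{proof}
The strands of a chain that are alive at time $s$ are connected in $G(s)$, and
consecutive ones intersect. So they lie in one component of $G(s)$. Following
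their leaders therefore gives a trajectoid, whose cost is the weight of the
chain.

Conversely, a trajectoid cannot leave its strand between updates. If it passes
from $\sigma$ to $\psi$ at a time $s$ with updates, follow the strand of $\sigma$
through the insertions and the strand of $\psi$ through the deletions. These fit
together because $\sigma$ and $\psi$ share a component of $G(s)$. So every
trajectoid stays within some chain, and costs at least the weight of that chain.
\end{proof}

Each strand has at most two predecessors. Given the weights, dynamic programming
in order of creation finds a minimum-weight chain in time linear in the number
of strands.

Now let $d=1$. Call the sorted positions $x_1(t)\le\dots\le x_n(t)$ the
\emph{levels}, and call $\I=(x_1+x_n)/2$ the \emph{ideal trajectory}. Then
\begin{equation}\label{eq:ideal}
  D_\sigma=|\sigma-\I|+(x_n-x_1)/2 ,
\end{equation}
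so a leader is a member closest to $\I$. Let $\mu(t)$ be the position of the
entity of $\X$ closest to $\I(t)$.

\subsection{Complexity}

\begin{lemma}\label{lem:lower}
For every $\eps>0$ there are inputs in $\R^1$ on which every central trajectory
has complexity $\Omega(\tau n^2)$.
\end{lemma}

\begin{proof}
Scale so that $\eps=1$, and let $m=\lfloor n/2\rfloor\ge2$. During the step
$[0,m-1]$, let $m$ entities move along the lines
\[
  \psi_i(t)=(-1)^i\bigl(m^2+t^2-(t-i)^2\bigr),\qquad i=0,\dots,m-1 ,
\]
which stay at distance at least $3$ from the origin. The others stand still at
distinct points of $(-\frac12,\frac12)$. During $[j,j+1]$ the two outermost
entities are $\psi_j$ and $\psi_{j+1}$, so $\I(t)=(-1)^j(\frac12-(t-j))$. Thus
$\I$ sweeps across $[-\frac12,\frac12]$ a total of $m-1$ times.

The entity closest to $\I$ is always stationary, and the stationary entities are
pairwise adjacent. So $\mu$ is a trajectoid that is optimal at every instant.
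Every central trajectory must then follow the closest entity whenever that
entity is unique on an interval. Hence it visits all stationary entities in each
sweep, and makes $\Omega(n^2)$ jumps. Play this motion alternately forward and
backward for $\tau$ steps.
\end{proof}

\begin{lemma}\label{lem:pieces}
The functions $x_k$, $x_{k+1}-x_k$, and $x_k-\I$, over all $k$, together with
$\mu$, have $O(\tau n^2)$ linear pieces in total. They can be computed in
$O(\tau n^2\log n)$ time.
\end{lemma}

\begin{proof}
In one step the entities move along $n$ lines, which cut each other into at most
$n^2$ segments. These segments make up the levels, and a standard plane
sweep~\cite{BCKO} lists them in $O(n^2\log n)$ time. The envelopes $x_1$ and
$x_n$, and hence $\I$, have $O(n)$ pieces. A difference has no more pieces than
its two terms together, which settles the differences. On each of the $O(n)$
pieces of $\I$, the curve $\mu$ is determined by the lower envelope of the $n$
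quadratics $(\sigma-\I)^2$. By Lemma~\ref{lem:envelope} it has $O(n)$ pieces
there, and we find them in $O(n\log n)$ time.
\end{proof}

Changing between coinciding entities is always allowed, so we may treat the
levels as the entities. We keep only the edges of $G$ between consecutive
levels, which does not affect its components. Lemma~\ref{lem:chain} still
applies, and every strand is now a range of levels $x_a,\dots,x_b$. By
Lemma~\ref{lem:pieces} there are still $O(\tau n^2)$ updates and strands.

Cut the lifetime of each strand into \emph{parts} wherever the sign
($-$, $0$, or $+$) of $x_a-\I$ or $x_b-\I$ changes. A sign change of $x_k-\I$
cuts only the strand that contains level $k$ at that time. So by
Lemma~\ref{lem:pieces} there are $O(\tau n^2)$ parts in all.

\begin{observation}\label{obs:three}
For every part, one of the curves $x_a$, $x_b$, $\mu$ is a leader throughout.
\end{observation}

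\begin{proof}
If $x_a>\I$, take $x_a$. If $x_b<\I$, take $x_b$. Otherwise $x_a\le\I\le x_b$.
Since $\mu$ is at least as close to $\I$ as $x_a$ and $x_b$ are, it lies between
them. So $\mu$ is the position of a member, and no entity is closer to $\I$.
\end{proof}

The central trajectory of Lemma~\ref{lem:chain} thus consists of $O(\tau n^2)$
portions of the curves $x_1,\dots,x_n,\mu$, over disjoint time intervals. These
curves have $O(\tau n^2)$ pieces in total. Together with Lemma~\ref{lem:lower},
this gives:

\begin{theorem}\label{thm:complexity1}
Any $n$ trajectories in $\R^1$ with $\tau$ steps have a central trajectory of
complexity $O(\tau n^2)$. For $\eps>0$ this bound is tight in the worst case.
\end{theorem}

\subsection{Algorithm}

Compute the functions of Lemma~\ref{lem:pieces}, and process the updates and
sign changes in order of time. A balanced search tree on the current ranges
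finds the affected strands in $O(\log n)$ time per event. This yields all
strands, their predecessors, and their parts.

The last term of~\eqref{eq:ideal} contributes equally to all chains, so we drop
it. For each $y\in\{x_1,\dots,x_n,\mu\}$, tabulate $\int_{t_0}^t|y-\I|$ at the
break points of the integrand. The tables have total size $O(\tau n^2)$. By
Observation~\ref{obs:three}, the weight of a part is the difference of two such
integrals. Each is evaluated in $O(\log n)$ time by a binary search within one
step. It remains to find a minimum-weight chain and copy out its portions.

\begin{theorem}\label{thm:algorithm1}
For $n$ trajectories in $\R^1$ with $\tau$ steps, $O(\tau n^2\log n)$ time and
$O(\tau n^2)$ space suffice to compute a central trajectory.
\end{theorem}

\section{Entities moving in $\R^d$}\label{sec:d}

We return to the original entities and the full graph $G$, and compare entities
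by $f_\sigma=D_\sigma^2$. In each step, $f_\sigma$ is the upper envelope of $n$
quadratics, so it has $O(n)$ pieces. Cut time at all $t_i$, all updates, and all
break points of the functions $f_\sigma$. This gives $O(\tau n^2)$
\emph{elementary intervals}, which we can compute in $O(\tau n^2\log n)$ time.
Inside each of them the components are fixed and every $f_\sigma$ is a single
quadratic.

\subsection{Complexity}

A \emph{cell} is a pair $(S,J)$ of a nonempty set $S\subseteq\X$ and an
elementary interval $J$. Its \emph{envelope} is $\min_{\sigma\in S}f_\sigma$
over $J$. Two cells are \emph{disjoint} if their intervals differ or their sets
are disjoint.

\begin{lemma}\label{lem:cells}
The envelopes of $M$ pairwise disjoint cells have
$O\bigl(M+\sqrt{M\tau n^3}\bigr)$ pieces in total.
\end{lemma}

\begin{proof}
A \emph{crossing} of $\sigma$ and $\psi$ is an isolated zero of
$f_\sigma-f_\psi$. This difference has $O(\tau n)$ quadratic pieces, so all
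pairs together have $O(\tau n^3)$ crossings.

Suppose that $k$ entities appear on the envelope of a cell $(S,J)$. Any two of
them have distinct quadratics on $J$, each smaller than the other somewhere, so
they cross inside $J$. The number $c$ of crossings inside $J$ between members of
$S$ is therefore at least $\binom k2\ge(k-1)^2/2$. By Lemma~\ref{lem:envelope}
the envelope has at most $2k-1\le1+\sqrt{8c}$ pieces. Disjoint cells share no
crossing, so the Cauchy--Schwarz inequality bounds the total by
\[
  \sum_{i=1}^M\bigl(1+\sqrt{8c_i}\bigr)
  \le M+\sqrt{8M\textstyle\sum_i c_i}
  =O\bigl(M+\sqrt{M\tau n^3}\bigr).\qedhere
\]
\end{proof}

The central trajectory of Lemma~\ref{lem:chain} follows the envelope of one cell
in each elementary interval. Taking $M=O(\tau n^2)$ gives:

\begin{theorem}\label{thm:complexityd}
Any $n$ trajectories in $\R^d$ with $\tau$ steps have a central trajectory of
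complexity $O(\tau n^{5/2})$.
\end{theorem}

\subsection{Algorithm}

We go through the updates and elementary intervals in order, keeping track of
the components. Whenever an insertion closes a cycle, we discard the edge of
that cycle that is due to be deleted first. This never changes the components,
because the rest of the cycle outlives that edge. The graph thus remains a
forest, and graph search handles an update and lists the components in $O(n)$
time. This takes $O(\tau n^3)$ time in total.

In each elementary interval we compute the envelope of each component from
scratch. We integrate its square root and add the result to the weight of the
strand. The envelope is computed as in bottom-up mergesort: in round
$r=0,1,2,\dots$ we merge the envelopes of consecutive blocks of $2^r$ members in
pairs, where the last block may be shorter.

\paragraph{Analysis.}
Every merge in round $r$ has an operand with exactly $2^r$ entities, so that
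round has at most $n/2^r$ merges per elementary interval. Over all components
and all elementary intervals, the operands of round $r$ are therefore
$M=O(\tau n^3/2^r)$ pairwise disjoint cells. A merge takes time linear in the
sizes of its operands. By Lemma~\ref{lem:cells}, all merges together take time
\[
  \sum_{r\ge0}O\bigl(\tau n^3\,2^{-r}+\tau n^3\,2^{-r/2}\bigr)=O(\tau n^3).
\]
Setting up and integrating the envelopes takes $O(n)$ time per elementary
interval, which is again $O(\tau n^3)$ in total.

We store the functions $f_\sigma$, the updates, and the weight and predecessors
of each strand. Envelopes are discarded after use, so the space is
$O(\tau n^2)$. After finding a minimum-weight chain, we run through the
intervals once more and output the leaders of its strands.

\begin{theorem}\label{thm:algorithmd}
For $n$ trajectories in $\R^d$ with $\tau$ steps, $O(\tau n^3)$ time and
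$O(\tau n^2)$ space suffice to compute a central trajectory.
\end{theorem}

\section{Extensions}\label{sec:ext}

\paragraph{A nearly quadratic bound.}
Lemma~\ref{lem:cells} does not use the fact that the components change one edge
at a time. We can exploit this by splitting time recursively and contracting the
edges that persist, as in the offline dynamic graph algorithms of
Eppstein~\cite{eppstein}. The argument does not use Lemma~\ref{lem:cells}, and
the resulting bound appears to be new.

\begin{theorem}\label{thm:near}
Any $n$ trajectories in $\R^d$ with $\tau$ steps have a central trajectory of
complexity $\tau n^2 2^{O(\sqrt{\log n})}$.
\end{theorem}

\begin{proof}
Fix a step, and let $m=O(n^2)$ be its number of elementary intervals. For every
piece of every $f_\sigma$, add a vertex to $G$ that carries the quadratic of
this piece and is adjacent to $\sigma$ only during the piece. The extended graph
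undergoes $u=O(n^2)$ updates. The envelope of a vertex set is the lower envelope
of the quadratics that it carries, if there are any.

A \emph{slab} $S$ is a run of consecutive elementary intervals. Its
\emph{blocks} are the components formed by the edges present on all these
intervals. Let $W(S)$ count the break points inside $S$ on the envelopes of its
blocks, and let $u(S)$ count the updates inside $S$. For an elementary interval
$J$, the number $W(J)$ counts the changes of leader in all components. So it
suffices to bound $\sum_J W(J)$.

Let $S'\subseteq S$ be a smaller slab. A block of $S'$ is a union of, say, $q$
blocks of $S$, whose envelopes have $w$ break points inside $S'$ in total. At
most $w+q$ quadratics can then appear on its own envelope over $S'$. By
Lemma~\ref{lem:envelope}, that envelope has at most $2w+2(q-1)$ break points.
The sum of $q-1$ over the blocks of $S'$ is at most the number of edges that
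persist on $S'$ but not on $S$, and hence at most $u(S)$. So if we cut $S$ into
at most $b$ slabs $S'$, then
\[
  \sum_{S'}W(S')\le 2W(S)+2b\,u(S).
\]

Let $h=\lceil\sqrt{\log_2 m}\,\rceil$ and $b=2^h$. Starting with the whole step,
cut every slab as evenly as possible into at most $b$ slabs, and do this $h$
times. Since $b^h\ge m$, we end with the elementary intervals. Let $W_i$ be the
sum of $W$ over the slabs at depth $i$. Then $W_0=O(n^2)$ by
Lemma~\ref{lem:envelope}, and $W_{i+1}\le 2W_i+2bu$. Therefore
$W_h\le2^h(W_0+2bu)=O(4^hn^2)$. Summing over the $\tau$ steps proves the
theorem.
\end{proof}

Lemma~\ref{lem:lower} holds in every dimension, so for $\eps>0$ this determines
the worst-case complexity in $\R^d$ up to a factor $n^{o(1)}$.

\end{document}
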